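\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{cl}
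\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Zero cycles over local function fields]
{Zero cycles on rationally connected varieties over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective separably rationally connected variety
over $\bF_q((t))$. We prove that the group $A_0(X)$ of zero cycles of
degree $0$ modulo rational equivalence is finite, its $p$-primary part
included, using either a regular model of $X$ or resolution of
singularities for varieties over $\bF_q$. No condition is placed on the
reduction of $X$. We first show that the class of a cycle is locally
constant on an open part of a Hilbert scheme of points, which handles
the infinitely many wild extensions of a given degree. We then show
that, on any smooth projective variety and under the same hypothesis,
closed points of bounded degree generate $CH_0$.
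\end{abstract}

\maketitle

\section{Introduction}

Rational curves have proved to be an effective tool in the arithmetic
of varieties over local fields. Koll\'ar \cite{Kol:RCLF} used them to
show that a smooth projective separably rationally connected variety
$X$ over a local field has only finitely many R-equivalence classes of
rational points.

The corresponding question for zero cycles is harder, since it involves
the points of $X$ over all finite extensions at once.
Colliot-Th\'el\`ene has conjectured that $A_0(X)$ is finite when the
ground field is $p$-adic (see \cite{CT}). Over a local field of
characteristic $p$ the same finiteness problem has an additional
difficulty. Such a field has infinitely many extensions of degree $p$,
so Koll\'ar's theorem does not even bound the number of classes of
closed points of degree $p$.

Our purpose is to solve the problem in characteristic $p$, taking
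resolution of singularities as an input. We show (theorem \ref{main})
that $A_0(X)$ is finite for every smooth projective separably
rationally connected variety $X$ of dimension $d$ over $\bF_q((t))$,
provided that either $X$ has a regular projective model over
$\bF_q[[t]]$, or varieties of dimension at most $d+1$ over $\bF_q$ can
be resolved. Only the weakest form of resolution is needed (definition
\ref{res}). It follows that all zero cycles of large degree are
rationally equivalent to effective ones (corollary \ref{effective}),
and that over a global function field the product of the local groups
$A_0$ is finite (corollary \ref{global}).

The status of the resolution hypothesis is as follows. In dimension at
most $3$ it is a theorem of Cossart and Piltant \cite{CP}. A proof for
$p$ large with respect to the dimension is sketched in \cite{JS}, which
also reports an anonymous Lean project containing a proof in arbitrary
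positive characteristic. Granting that result, theorem \ref{main} holds
for every $X$. We have not checked these last two proofs, and we do not
know how to avoid resolution, so we keep the hypothesis in the
statements that use it.

The argument has two independent halves. In section \ref{hilb} we show,
with no hypothesis on models, that the closed points of a given degree
have only finitely many classes (theorem \ref{bounded_finite}). We
place all of them in one compact set of rational points of a Hilbert
scheme, and prove that the class of a cycle is locally constant there,
also at nonreduced and inseparable subschemes. In sections
\ref{lowering} and \ref{charts} we show that closed points of bounded
degree generate $CH_0(X)$ (theorem \ref{generation}). Rational
connectedness plays no role in this half. A suitably placed point of
degree $n$ lies on a relative curve of genus $O(n)$, whose Picard group
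is generated by points of degree $O(\log n)$.

Several special cases and related results were known. Rational surfaces
were treated by $K$-theoretic methods in \cite{CT:H90}, and
compactifications of linear algebraic groups over $p$-adic fields, up
to $p$-torsion, in \cite{CT}. Koll\'ar and Szab\'o \cite{KolSza} proved
that $A_0(X)=0$ when $X$ has smooth, separably rationally connected
reduction. Saito and Sato \cite{SaSa} obtained finiteness away from $p$
for varieties having a regular model with normal crossings. The new
content of theorem \ref{main} is thus the $p$-primary part in the case
of bad reduction. In other directions, the Brauer--Manin pairing over
local fields of characteristic $p$ is studied in \cite{Br}, and Tian
and Xu \cite{TiXu} prove a local-global principle for zero cycles on
rationally connected varieties over global function fields.

Some of our techniques come from earlier work. Rational curves on
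Hilbert schemes of points are used to study rational equivalence in
\cite[section 3]{Kra}. The passage from degree $n$ to degree
$O(\log n)$ by means of an auxiliary curve and the Weil bounds is due
to Deligne, for varieties over finite fields (see \cite{EsKe}). Lemma
\ref{moving} is a simple relative of the moving lemma of \cite{GLL},
and the form of Newton's method in section \ref{charts} goes back to
Greenberg \cite{Gre}.

\section{Preliminaries and notation} \label{notation}

Throughout, $k=\bF_q$, $O=k[[t]]$ and $K=k((t))$. For a finite
extension $L/K$, which need not be separable, $O_L$ is its ring of
integers. The letter $X$ denotes a smooth projective geometrically
integral $K$-variety of dimension $d\geq 1$. We call $X$ separably
rationally connected if $X_{\ov K}$ is. A \emph{model} of $X$ is a flat
projective $O$-scheme $\cX$ with generic fiber $X$. A closed point of
$X$ with residue field $L$ extends uniquely to a point of $\cX(O_L)$.
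We write $\Gamma_n(X)\subset CH_0(X)$ for the subgroup generated by the
closed points of degree at most $n$.

Sets of $K$-points carry the $t$-adic topology. A smooth morphism is
open on $K$-points, and an \'etale morphism is a local homeomorphism.
The $O$-points of a separated $O$-scheme of finite type form a compact
set. Weil restriction along a finite flat morphism exists for
quasiprojective schemes, and it preserves smooth morphisms and \'etale
morphisms (\cite[7.6]{BLR}).

\begin{Def} \label{res}
We say that \emph{resolution holds over $k$ in dimension $n$} if every
integral affine $k$-scheme of finite type and dimension at most $n$
receives a proper birational morphism from a regular scheme.
\end{Def}

\begin{Lem} \label{monogenic}
For every finite extension $L/K$ there is an element $w\in O_L$ with
$O_L=O[w]$.
\end{Lem}
\begin{proof}
Write $O_L=\bF_Q[[s]]$ with $\bF_Q=k(\zeta)$, and put $w=\zeta+s$. The
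subring $O[w]$ is a finite $O$-module, so it is closed. It therefore
contains $\zeta=\lim w^{Q^j}$, and hence also $s$.
\end{proof}

We use separable rational connectedness through the following result.

\begin{Thm}[Koll\'ar {\cite[theorem 1.4]{Kol:RCLF}}] \label{kollar}
Let $X$ be separably rationally connected and let $L/K$ be finite. For
each $x\in X(L)$ there is a morphism $f:\bP^1_L\ra X_L$ such that
$f(0)=x$ and $f^*T_X$ is ample.
\end{Thm}

\section{Points of a given degree} \label{hilb}

In this section $X$ is separably rationally connected.

\begin{Thm} \label{bounded_finite}
For each $n$, the closed points of $X$ of degree $n$ have only finitely
many classes in $CH_0(X)$.
\end{Thm}

Identify $\bA^n$ with the space of monic polynomials of degree $n$ in a
variable $w$, and let $\Sigma\subset\bA^1\times\bA^n$ be the zero
scheme of the universal polynomial. For a quasiprojective scheme $T$
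over $K$ or $O$, let $T^{\langle n\rangle}$ be the Weil restriction of
$T\times\Sigma$ along $\Sigma\ra\bA^n$. A $K$-point of
$X^{\langle n\rangle}$ is a pair $(P,x)$, where $P\in K[w]$ is monic of
degree $n$ and
$$x\in X(A_P),\qquad A_P=K[w]/(P).$$
Taking graphs identifies $X^{\langle n\rangle}$ with an open subscheme
of the Hilbert scheme of $n$ points on $X\times\bA^1$. It is smooth
over $\bA^n$. We define
$$\cl:X^{\langle n\rangle}(K)\ra CH_0(X),\qquad
\cl(P,x)=x_*[\Spec A_P].$$
To see that $\cl$ is locally constant, we first vary $x$ and then $P$.

\begin{Lem} \label{fixed_polynomial}
Every point $(P,x)\in X^{\langle n\rangle}(K)$ has a neighborhood
$\Omega$ on which $\cl(P',x')$ depends only on $P'$.
\end{Lem}
\begin{proof}
Let $M$ be the scheme of morphisms $f:\bP^1\ra X$ with $f^*T_X$ ample
and with degree at most a sufficiently large bound. It is
quasiprojective, and evaluation at $0$ and $\infty$ is a smooth
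morphism $M\ra X\times X$ (\cite[II.3.5]{Kol:book}). Apply theorem
\ref{kollar} over each residue field of the Artinian ring $A_P$. Since
evaluation at $0$ is smooth, the resulting curves lift to a point
$f\in M(A_P)$ with $f(0)=x$. Put $y=f(\infty)$.

The morphism
$$M^{\langle n\rangle}\ra
X^{\langle n\rangle}\times_{\bA^n}X^{\langle n\rangle}$$
is smooth, hence open on $K$-points. So there are neighborhoods
$\Omega$ of $(P,x)$ and $\Omega'$ of $(P,y)$ with the following
property. If $(P',x')\in\Omega$ and $(P',y')\in\Omega'$, then $x'$ and
$y'$ are the values at $0$ and $\infty$ of a morphism
$\bP^1\times\Spec A_{P'}\ra X$. In that case $\cl(P',x')=\cl(P',y')$.

As $X^{\langle n\rangle}\ra\bA^n$ is smooth, we may shrink $\Omega$ so
that its image in $\bA^n(K)$ is contained in that of $\Omega'$. All the
points of $\Omega$ over a given $P'$ then have the class of one and the
same point $(P',y')$.
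\end{proof}

\begin{Prop} \label{locally_constant}
The map $\cl$ is locally constant.
\end{Prop}
\begin{proof}
Fix $(P,x)$, and let $\Omega$ be as in lemma \ref{fixed_polynomial}. It
suffices to find, for every $P'$ near $P$, one point of $\Omega$ over
$P'$ whose class is $\cl(P,x)$.

Choose an open set $U\subset X$ containing the image of $x$ and an
\'etale map $(u_1,\ldots,u_d):U\ra\bA^d$. Choose $p_i\in K[w]$
representing $u_i(x)\in A_P$. The equations $u_i=p_i(w)$ define a curve
$C^\circ\subset U\times\bA^1$ which is \'etale over $\bA^1$. Let $C$ be
its closure in $X\times\bP^1$.

The Weil restriction $H$ of $C^\circ\times_{\bA^1}\Sigma$ along
$\Sigma\ra\bA^n$ is \'etale over $\bA^n$, and the graph of $x$ is a
$K$-point of $H$ over $P$. For $P'$ near $P$ we therefore obtain a
point of $H(K)$ over $P'$, depending continuously on $P'$. It gives an
effective divisor $S_{P'}\subset C^\circ$, which is the graph of a
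point $x_{P'}\in X(A_{P'})$. Both $(P',x_{P'})$ and the class of
$S_{P'}$ in the group of $K$-points of the Picard scheme $\Pic_{C/K}$
vary continuously. In particular $(P',x_{P'})\in\Omega$ for $P'$ near
$P$.

Points with separable residue field are dense in $C^\circ$, so there is
a divisor $B=\Spec E\subset C^\circ$ with $E$ \'etale over $K$ and
$H^1(C,\cO(B))=0$. Let $\beta\in C^\circ(E)$ be its inclusion, and
consider the Abel--Jacobi map
$$R_{E/K}(C^\circ_E)\ra\Pic_{C/K}.$$
Its source and target are smooth. Its differential at $\beta$ is the
coboundary $H^0(\cO_B(B))\ra H^1(\cO_C)$, which is surjective. Thus the
map is smooth at $\beta$. Since $\Pic(C)$ injects into $\Pic_{C/K}(K)$,
it follows that for $P'$ near $P$ there is a linear equivalence
$$S_P+B\sim S_{P'}+B'$$
on $C$, where $B'$ is the divisor of a point $\beta'\in C^\circ(E)$ as
close to $\beta$ as we wish.

The algebra $E$ is generated by one element because $K$ is infinite.
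Lemma \ref{fixed_polynomial}, applied to the image of $\beta$ in
$X(E)$, shows that $B$ and $B'$ have the same image in $CH_0(X)$. Hence
so do $S_P$ and $S_{P'}$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{bounded_finite}]
Let $\cX$ be any model of $X$. By lemma \ref{monogenic}, the class of a
closed point of degree $n$ is the value of $\cl$ at a point of
$\cX^{\langle n\rangle}(O)$. This set is compact, so by proposition
\ref{locally_constant} the map $\cl$ takes finitely many values on it.
\end{proof}

\section{Lowering the degree of a point} \label{lowering}

In this section and the next, $X$ need not be rationally connected. Fix
a model $\cX$.

\begin{Def}
A \emph{regular chart} is an integral regular affine scheme $Z$, flat
and of finite type over $O$, together with an $O$-morphism $Z\ra\cX$. A
closed point of $X$ with residue field $L$ \emph{lifts to $Z$} if the
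corresponding element of $\cX(O_L)$ comes from $Z(O_L)$.
\end{Def}

\begin{Thm} \label{one_chart}
For each regular chart $Z$ there is an integer $n_0$ such that every
closed point of $X$ which lifts to $Z$ has its class in
$\Gamma_{n_0}(X)$.
\end{Thm}

For the proof, embed $Z$ as a closed subscheme of some $\bA^m_O$, and
let $\ov Z$ be the closure of the graph of $Z\ra\cX$ in
$\bP^m_O\times_O\cX$. This is an integral flat projective $O$-scheme
which contains $Z$ as an open subscheme and maps to $\cX$. Let
$e=\dim\ov Z_K$. We may assume that $e\geq1$, since otherwise at most
one point lifts to $Z$. Let $Y$ be the special fiber of $\ov Z$ with
its reduced structure, which has pure dimension $e$.

Replacing $\ov Z$ by its normalization does not change $Z$, so we may
also assume that $\ov Z$ is normal. Its regular locus then contains $Z$
and all the generic points of $Y$. Let $\mu$ be the largest
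multiplicity of a component of the special fiber.

\subsection{General points}

\begin{Lem} \label{projection}
There is a finite surjective morphism $\phi:\ov Z\ra\bP^e_O$ such that
$Y\ra\bP^e_k$ is \'etale on a dense open subset of $Y$.
\end{Lem}
\begin{proof}
On each component of $Y$ pick a closed point $y_j$ at which $Y$ is
smooth, and a regular system of parameters of $\cO_{Y,y_j}$. Choose a
section $s_0$ of an ample line bundle $\cL$ on $\ov Z$ which vanishes
at no $y_j$. By Serre vanishing we may choose successively, for
$i=1,\ldots,e$, a section $s_i$ of some power $\cL^{m_i}$ such that
\begin{itemize}
\item $s_i/s_0^{m_i}$ agrees with the $i$-th parameter modulo
$\fm_{y_j}^2$, for each $j$, and
\item $s_i$ vanishes on no component of
$Y\cap\{s_0=\cdots=s_{i-1}=0\}$.
\end{itemize}
The $s_i$ then have no common zero on $Y$, hence none on $\ov Z$. Let
$N$ be a common multiple of the $m_i$ which is larger than all of them.
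The sections
$$s_0^N,\qquad s_is_0^{N-m_i}+s_i^{N/m_i}\quad(1\leq i\leq e)$$
of $\cL^N$ have no common zero either. The morphism they define is
finite, surjective for dimension reasons, and \'etale on $Y$ at each
$y_j$.
\end{proof}

Choose a nonzero form $h$ on $\bP^e_k$, divisible by the $0$-th
coordinate, such that over $W=\{h\neq0\}\subset\bA^e_k$ the scheme $Y$
is \'etale and lies in the regular locus of $\ov Z$. Let $\delta$ be
the degree of $Y$ over $W$. We call a closed point of $\ov Z_K$
\emph{general} if it specializes to a point lying over $W$.

\begin{Lem} \label{moving}
A closed point $x$ of $\ov Z_K$ which specializes to a point of $Z$ is
rationally equivalent on $\ov Z_K$ to an integral combination of
general points.
\end{Lem}
\begin{proof}
Let $L$ be the residue field of $x$. By lemma \ref{monogenic},
$S=\Spec O_L$ embeds as a closed subscheme of $\ov Z\times\bP^1$ lying
over the closure of $x$. Let $y$ be its closed point and $\cI$ its
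ideal. As $S$ and $\ov Z\times\bP^1$ are regular at $y$, the ideal
$\cI_y$ is generated by elements $\tau_1,\ldots,\tau_{e+1}$ which are
part of a regular system of parameters.

Put $Y'=Y\setminus\phi^{-1}(W)$. Choose successively sections
$f_1,\ldots,f_e$ of high ample twists of $\cI$ as follows. The section
$f_i$ agrees with $\tau_i$ modulo $\fm_y\cI_y$, and it vanishes on no
positive dimensional component of the zero locus of
$f_1,\ldots,f_{i-1}$ in $Y\times\bP^1$ or in $Y'\times\bP^1$.

The zero scheme of $f_1,\ldots,f_e$ is regular of dimension $2$ at $y$.
It meets $Y'\times\bP^1$ in a finite set, because
$\dim(Y'\times\bP^1)\leq e$. Its irreducible component $\cC$ through
$y$, with the reduced structure, is a flat projective curve over $O$ on
which $S$ is a Cartier divisor. The line bundle $\cO_\cC(S)$ has a
rational section which is invertible at the points of this finite set.
Restricting the divisor of this section to $\cC_K$ and pushing it
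forward to $\ov Z_K$ gives the required cycle.
\end{proof}

\subsection{A curve through a general point}

The main step is the following.

\begin{Prop} \label{log}
There is a constant $c$ such that every general point of degree
$n\geq2$ is rationally equivalent on $\ov Z_K$ to an integral
combination of general points of degree at most $c\log n$.
\end{Prop}

Let $x$ be a general point of degree $n\geq 2$ with residue field $L$.
All implied constants below depend on $\ov Z$, $\phi$ and $h$, but not
on $x$. Write $O_L=O[w]/(P)$ with $P$ monic of degree $n$. The point
$\phi(x)\in\bA^e(O_L)$ has coordinates $P_1(w),\ldots,P_e(w)$ with
$\deg P_i<n$. Then
$$\psi=(1:P_1+P:P_2:\cdots:P_e):\bP^1_O\ra\bP^e_O$$
is a morphism with $\psi^*\cO(1)=\cO(n)$. Put
$$\cC=\ov Z\times_{\bP^e_O}\bP^1_O,\qquad
D=Y\times_{\bP^e_k}\bP^1_k,\qquad V=\psi^{-1}(W)\subset\bA^1_k.$$
Let $\rho:\cC\ra\bP^1_O$ be the finite projection, and let
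$D^\circ=D\cap\rho^{-1}(V)$.

The point $x$ lifts to a closed point $x'$ of $\cC_K$ with residue
field $L$, which specializes into $D^\circ$. In particular $V$ is not
empty, so $\bP^1_k\setminus V$ has degree at most $n\deg h$. The curve
$D^\circ$ is finite \'etale of degree $\delta$ over $V$. It is dense in
$D$, since a finite surjection from an integral scheme to a normal one
is universally open.

Let $y$ be a closed point of $D^\circ$. Near its image in $\ov Z$, the
divisor $Y$ is defined by one equation $s$, and $t$ is a unit times
$s^l$ with $l\leq\mu$. Moreover $\phi$ is flat there, being a finite
morphism between regular schemes of the same dimension. Thus
$\cO_{\cC,y}$ has dimension $2$, and its quotient by $s$ is a discrete
valuation ring. So $\cC$ is regular along $D^\circ$, and the closure of
$x'$ is a Cartier divisor on $\cC$.

Call an effective Cartier divisor on $\cC$ \emph{transversal} if it
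meets $D$ in a reduced finite subscheme of $D^\circ$. Such a divisor is
finite over $O$, and has one connected component for each point $y$ of
the intersection. This component is the spectrum of a discrete
valuation ring with uniformizer $s$. Its generic point therefore has
degree at most $\mu\deg y$ over $K$, and maps to a general point of
$\ov Z_K$.

We also need a bound on cohomology. Let $\cI$ now be the ideal of $Y$
in $\ov Z$. Choose a finite filtration of $\cI/t\cI$ whose quotients
$\cF_1,\cF_2,\ldots$ are $\cO_Y$-modules, and put $\cF_0=\cO_Y$. Choose
$a,b\geq1$ such that every $\phi_*\cF_j$ is a quotient of
$\cO_{\bP^e_k}(-a)^b$. Finite pushforward commutes with base change, so
if $\cG$ is a quotient of the pullback of some $\cF_j$ to $D$, there is
a surjection
\begin{equation} \label{quotient}
\cO_{\bP^1_k}(-an)^b\ra\rho_*\cG.
\end{equation}

\begin{Lem} \label{reduced_pic}
The group $\Pic(D)$ is generated by the closed points of $D^\circ$ of
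degree $O(\log n)$.
\end{Lem}
\begin{proof}
The nilradical of $\cO_D$ has finite support, so
$\Pic(D)=\Pic(D_{red})$. By (\ref{quotient}) we have
$h^1(\cO_{D_{red}})\leq abn$. Let $\til D$ be the normalization of
$D_{red}$, and let $\lambda=\dim_k\cO_{\til D}/\cO_{D_{red}}$. Then
$$h^1(\cO_{\til D})+\lambda\leq abn+\delta.$$
The conductor is a divisor of degree at most $2\lambda$ on $\til D$
(\cite[IV.11]{Serre}). Adding to it the points outside $D^\circ$, we
obtain a modulus $\fm$ of degree $O(n)$ with support
$\til D\setminus D^\circ$. The group $\Pic(D_{red})$ is a quotient of
the sum of the ray class groups modulo $\fm$ of the components of
$\til D$. It suffices to generate each of these.

Consider a component, with constant field $\bF_Q$ and genus $g$. We
have $[\bF_Q:k]\leq\delta$, so we may measure degrees over $\bF_Q$. Let
$U$ be the part of the component lying in $D^\circ$, restrict $\fm$ to
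the component, and put $\gamma=2g+\deg\fm=O(n)$. Choose $r=O(\log n)$
with $2^{r/2}>2\gamma$. The Weil bound gives
\begin{equation} \label{weil}
\#U(\bF_{Q^j})\geq Q^j-\gamma Q^{j/2}>\gamma Q^{j/2}
\qquad(j\geq r).
\end{equation}

The ray class group is finitely generated. If the points of degree at
most $r+1$ did not generate it, some nontrivial character $\chi$ of
finite order would be trivial on all of them. Suppose that $\chi$ is
nontrivial on classes of degree $0$. Then its $L$-function is a
polynomial of degree at most $\gamma$ whose inverse roots have absolute
value at most $Q^{1/2}$ (\cite[chapter 9]{Rosen}). Hence
$$\#U(\bF_{Q^r})=\sum_{y\in U,\ \deg y\mid r}
\deg y\cdot\chi(y)^{r/\deg y}\leq\gamma Q^{r/2},$$
contrary to (\ref{weil}). So $\chi(y)=\zeta^{\deg y}$ for some root of
unity $\zeta$. By (\ref{weil}) there are points of degree dividing $r$
and points of degree dividing $r+1$. This forces $\zeta=1$, a
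contradiction.
\end{proof}

The next lemma deals with the kernel of $\Pic(\cC)\ra\Pic(D)$, which is
where the $p$-primary part requires a separate argument.

\begin{Lem} \label{formal_pic}
Let $\cL$ be a line bundle on $\cC$ whose restriction to $D$ is
trivial. Then $\cL\cong\cO(A-B)$, where $A$ and $B$ are transversal
divisors meeting $D$ only in points of degree $O(\log n)$.
\end{Lem}
\begin{proof}
Choose $r=O(\log n)$ with $q^r\geq(a+\deg h)n$. Let $G\in O[w]$ be a
monic lift of the product of the linear factors $w-\alpha$ for
$\alpha\in V(\bF_{q^r})$. Its degree $N$ is at least $an$. The pullback
$B$ to $\cC$ of the divisor $G=0$ is transversal, and it meets $D$ in
points of degree at most $\delta r$.

Put $\cM=\cL(B)$, so that $\cM|_D\cong\cO_D(B)\cong\rho^*\cO(N)|_D$.
Let $\cJ$ be the ideal of $D$ in $\cC$, which is a quotient of the
pullback of $\cI$. The sheaf $\cJ\cM/t\cJ\cM$ has a finite filtration
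with quotients $\cG\otimes\rho^*\cO(N)$, where $\cG$ is as in
(\ref{quotient}). These have no $H^1$, because $N\geq an$. Since $\cC$
is covered by two affine open sets, $H^1$ is right exact on coherent
sheaves. Hence $H^1(\cC,\cJ\cM)/t=0$, and $H^1(\cC,\cJ\cM)=0$ by
Nakayama's lemma.

The canonical section of $\cO_D(B)$ therefore lifts to a section of
$\cM$. Its zero scheme $A$ satisfies $A\cap D=B\cap D$. Every point of
$A$ specializes to a point of this intersection, so $A$ is a
transversal divisor.
\end{proof}

\begin{proof}[Proof of proposition \ref{log}]
Every closed point $y\in D^\circ$ is cut out on $D$ by a transversal
divisor. Indeed, lift the minimal polynomial of $\rho(y)$ to a monic
polynomial over $O$, pull its zero scheme back to $\cC$, and take the
connected component through $y$. By lemmas \ref{reduced_pic} and
\ref{formal_pic}, it follows that $\Pic(\cC)$ is generated by
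transversal divisors meeting $D$ in points of degree $O(\log n)$.
Express the closure of $x'$ in terms of these. Restricting this linear
equivalence to the proper curve $\cC_K$ and pushing it forward to
$\ov Z_K$ gives the result.
\end{proof}

\begin{proof}[Proof of theorem \ref{one_chart}]
Choose $n_0\geq2$ such that $c\log n<n$ for all $n>n_0$. By proposition
\ref{log} and induction on the degree, the image in $CH_0(X)$ of every
general point lies in $\Gamma_{n_0}(X)$. A closed point of $X$ which
lifts to $Z$ is the image of a closed point of $\ov Z_K$ which has the
same residue field and specializes into $Z$. We conclude by lemma
\ref{moving}.
\end{proof}

\section{Regular charts} \label{charts}

\begin{Thm} \label{generation}
Suppose that $X$ has a regular model, or that resolution holds over $k$
in dimension $d+1$. Then $CH_0(X)=\Gamma_n(X)$ for some $n$.
\end{Thm}

A model of $X$ is not of finite type over $k$, so resolution over $k$
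does not apply to it directly. We apply it to a truncation of the
equations instead.

\begin{Prop} \label{enough_charts}
Suppose that resolution holds over $k$ in dimension $d+1$, and let
$\cX\subset\bP^N_O$ be a model of $X$. Then there are finitely many
regular charts such that every closed point of $X$ lifts to one of
them.
\end{Prop}
\begin{proof}
We first reduce to a convenient system of equations. An $O_L$-point of
$\cX$ lies in one of the standard affine spaces
$\Spec O[u_1,\ldots,u_N]$, and we may treat these one at a time. Since
$X$ is smooth, $X\cap\bA^N$ is covered by finitely many open sets of
the form
$$\{f_1=\cdots=f_{N-d}=0,\ g\neq0\},$$
where $f_i,g\in O[u]$, the $f_i$ vanish on $X$, and $g$ is a multiple
in $O[u]$ of a maximal minor $\Delta$ of the Jacobian matrix of the
$f_i$. By the Nullstellensatz, some power $t^a$ is on $X\cap\bA^N$ an
$O[u]$-linear combination of the various $g$. So at each $O_L$-point,
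one of the $g$ divides $t^a$. The point then lifts to
$$\cU=\Spec O[u,v]/(f_1,\ldots,f_{N-d},\,vg-t^a).$$
The generic fiber of $\cU$ is open in $X$. The Jacobian matrix of its
equations has the maximal minor $\Delta g$, which divides $t^{2a}$ on
$\cU$.

Renaming, $\cU\subset\bA^{r+d}_O$ is defined by a column $F$ of $r$
polynomials in variables $u_1,\ldots,u_{r+d}$. If $T$ is the matrix of
derivatives of $F$ with respect to the first $r$ variables, then
$$G\det T\equiv t^b\pmod{F}$$
for some polynomial $G$ and some $b$. It suffices to construct a
regular $O$-scheme $Z$ of finite type and a morphism $Z\ra\cU$ which is
surjective on $O_L$-points for all $L$. Indeed, cover $Z$ by finitely
many connected affine open sets. Those having an $O_L$-point are flat
over $O$, so they map to $\cX$ and are the required charts.

Write $F=F^0+t^{2b+2}F^1$, where $F^0$ has coefficients in $k[t]$, and
let $T^0$ be the matrix of derivatives corresponding to $F^0$. Let $V$
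be the closure in $\bA^{r+d}_{k[t]}$ of the locus
$\{F^0=0,\ t\det T^0\neq0\}$. It is a reduced affine $k$-scheme of
dimension at most $d+1$. Resolve its components, then the components of
a proper closed subset outside which this is an isomorphism, and so on.
The disjoint union of these resolutions is a regular scheme $\til V$,
proper over $V$, to which every field valued point of $V$ lifts. By the
valuative criterion, so does every $O_L$-point. The scheme
$\til V_O=\til V\otimes_{k[t]}O$ is regular, because $k[t]\ra O$ is a
regular homomorphism.

On $\til V_O$ we have $F=t^{2b+2}F^1$, so $G\det T=t^b\epsilon$ for a
function $\epsilon\equiv1\pmod t$. Where $\epsilon$ is invertible, the
matrix $T'=\epsilon^{-1}G\adj(T)$ satisfies $TT'=t^bI$. Let $z$ be a
column of $r$ new variables, extended by zeros when added to $u$. There
is a polynomial identity
\begin{equation} \label{taylor}
F(u+t^{b+1}z)=F(u)+t^{b+1}T(u)z+t^{2b+2}Q(u,z).
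\end{equation}
Consider the subscheme of $\til V_O[\epsilon^{-1}]\times\bA^r$ defined
by
\begin{equation} \label{newton}
z+t\,T'(u)\bigl(F^1(u)+Q(u,z)\bigr)=0.
\end{equation}
It is \'etale over $\til V_O$ along its special fiber. Let $Z$ be its
\'etale locus, a regular scheme. Multiplying (\ref{newton}) by
$t^{b+1}T(u)$ gives $F(u+t^{b+1}z)=0$, so that $u+t^{b+1}z$ defines a
morphism $Z\ra\cU$.

Finally let $x\in\cU(O_L)$. By (\ref{taylor}), the equation
$F^0(x+t^{b+1}z')=0$ holds as soon as
$$z'+t\,G(x)\adj(T(x))\bigl(Q(x,z')-F^1(x+t^{b+1}z')\bigr)=0.$$
This has a solution $z'\in O_L^r$ by Hensel's lemma. Put
$u=x+t^{b+1}z'$. Then $\det T^0(u)\equiv\det T(x)\pmod{t^{b+1}}$, and
$\det T(x)$ divides $t^b$. So $\det T^0(u)\neq0$, which shows that
$u\in V(O_L)$. Lift $u$ to $\til V_O$ and put $z=-z'$. Since
$F(u+t^{b+1}z)=F(x)=0$ and $T(u)$ is invertible over $L$, equation
(\ref{newton}) holds. We have found a point of $Z(O_L)$ over $x$.
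\end{proof}

\begin{proof}[Proof of theorem \ref{generation}]
If $\cX$ is a regular model, the members of a finite affine open cover
are regular charts, and every closed point of $X$ lifts to one of them.
In the other case we use the charts of proposition
\ref{enough_charts}. Now apply theorem \ref{one_chart} to each chart.
\end{proof}

\section{Rationally connected varieties} \label{rc}

\begin{Thm} \label{main}
Let $X$ be a smooth projective separably rationally connected variety
of dimension $d$ over $\bF_q((t))$. Suppose that $X$ has a regular
model, or that resolution holds over $\bF_q$ in dimension $d+1$. Then
$A_0(X)$ is finite.
\end{Thm}
\begin{proof}
By theorems \ref{generation} and \ref{bounded_finite}, the group
$CH_0(X)$ is finitely generated. Any two points of $X_{\ov K}$ are
joined by a chain of rational curves. So every element of $A_0(X)$
vanishes over some finite extension of $K$, and is therefore killed by
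the degree of that extension. A finitely generated torsion abelian
group is finite.
\end{proof}

\begin{Cor} \label{effective}
For $X$ as in theorem \ref{main}, every zero cycle of sufficiently
large degree is rationally equivalent to an effective one.
\end{Cor}
\begin{proof}
Fix a closed point $x$. The group $CH_0(X)/\bZ[x]$ is finite and is
generated by effective classes, so each of its elements is the image of
an effective cycle. Choose such representatives $z_1,\ldots,z_m$. Any
zero cycle is equivalent to some $z_i+jx$, and $j\geq0$ as soon as its
degree is at least that of every $z_i$.
\end{proof}

\begin{Cor} \label{global}
Let $F$ be the function field of a smooth projective curve $B$ over
$\bF_q$, and let $X$ be a smooth projective separably rationally
connected $F$-variety of dimension $d$. Suppose that $X$ is the generic
fiber of a regular flat projective $B$-scheme, or that resolution holds
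over $\bF_q$ in dimension $d+1$. Then the product
$\prod_vA_0(X_{F_v})$ over all places $v$ of $F$ is finite.
\end{Cor}
\begin{proof}
Either hypothesis passes to the completions, so each factor is finite
by theorem \ref{main}. For all but finitely many $v$, the variety $X$
has smooth, separably rationally connected reduction. For these places
$A_0(X_{F_v})=0$ by \cite[theorem 5]{KolSza}.
\end{proof}

\end{document}
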